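\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,centering,scale=0.75]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wK}{\widehat K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Kazdan--Warner equations with degenerate zeros]{A priori bounds for Kazdan--Warner equations whose prescribed function has degenerate zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\Delta u=he^u-\rho$ on a closed surface of unit area, with no assumption on the shape of the zeros of $h$. If $h\geq0$ is real-analytic, we prove that all solutions are uniformly bounded unless $\rho$ lies in a discrete set of algebraic multiples of $\pi$. If $h\geq0$ is only smooth, the bound holds for $\rho<8\pi$, but we construct one such $h$, with a single zero, for which it fails at every $\rho>8\pi$. For sign-changing $h$, one degenerate zero can destroy the bound on any given bounded interval of parameters. The estimates use resolution of singularities, and the examples use the Leray--Schauder degree.
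\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected Riemann surface $\Sigma$ with a conformal metric of area one. For a function $h$ on $\Sigma$ and $\rho\in\R$, the Kazdan--Warner equation \cite{KW} is
\begin{equation}\label{eq:KW}
-\Delta u=he^u-\rho .
\end{equation}
It is the equation of prescribed Gaussian curvature, and for $\rho\neq0$ it is equivalent to the mean field equation. Most existence results for \eqref{eq:KW} with $\rho>8\pi$ rest on one principle: solutions are bounded a priori unless $\rho$ belongs to a discrete set.

This principle is known in the following situations.
\begin{itemize}
\item If $h>0$, the exceptional values lie in $8\pi\N$, by work of Brezis and Merle \cite{BM}, Li and Shafrir \cite{LS} and Li \cite{Li}. Chen and Lin \cite{CL1} computed the degree.
\item If $h\geq0$ has finitely many zeros, each of the form $|z|^{2\alpha}$ times a positive function, the exceptional values were found by Bartolucci and Tarantello \cite{BT}. The degree is given in \cite{CL2}.
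\item If $h$ changes sign and
\begin{equation}\label{eq:nd}
\nabla h\neq0\quad\text{on }\{h=0\},
\end{equation}
De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} proved that solutions are bounded above for $\rho\notin8\pi\N$. They build on the moving plane method of Chen and Li \cite{ChenLi2}, and they allow conical points off the nodal line. Wu \cite{Wu} allows conical points on it.
\end{itemize}
Each of these results prescribes the shape of $h$ near its zeros. Other kinds of blow-up are known when the prescribed function varies along the sequence, for instance when a maximum value tends to zero \cite{BGS,DR} or conical points collide \cite{Ta}. To our knowledge, it has remained undecided whether the principle holds for a \emph{fixed} smooth function with general zeros. On a finite graph no such difficulty arises: Sun and Wang \cite{SW} bound the solutions for every nonzero $h$ that satisfies the necessary sign conditions.

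We show that on a surface the answer depends on the regularity of $h$. The principle holds for every nonnegative real-analytic $h$, whose zero set may contain curves, cusps and isolated zeros of any type. It is false for smooth $h$, where the exceptional set can contain all of $(8\pi,\infty)$. We also show that \eqref{eq:nd} cannot be dropped, even at one point, for any value of $\rho$.

Section \ref{sec:main} states the results, and Section \ref{sec:pre} collects the tools. The a priori estimates are proved in Section \ref{sec:blow}. In Section \ref{sec:degree} we use the degree to create large solutions by small changes of $h$. Section \ref{sec:ex} contains the examples. We pass to subsequences freely, and $c,C$ denote positive constants that do not depend on the index of a sequence.

\section{Settings and main results}\label{sec:main}

We write $dA$ for the area element, $\bar u$ for the mean of $u$, and $\N=\{1,2,\dots\}$. The Green function $G$ satisfies $-\Delta G(\cdot,y)=\delta_y-1$ and has mean zero. For a measure $\mu$ we put $G*\mu=\int G(\cdot,y)\,d\mu(y)$. The solutions of \eqref{eq:KW} are the fixed points of the compact map
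\[
T_{h,\rho}:C(\Sigma)\to C(\Sigma),\qquad T_{h,\rho}(u)=(1-\Delta)^{-1}(u+he^u-\rho).
\]
When they form a bounded set, $d_{h,\rho}$ denotes the Leray--Schauder degree of $\mathrm{Id}-T_{h,\rho}$ on a large ball.

For $h\geq0$, let $\Gamma(h)$ be the set of $\rho>0$ for which there are $\rho_n\to\rho$ and solutions $u_n$ of $-\Delta u_n=he^{u_n}-\rho_n$ with $\|u_n\|_\infty\to\infty$. Thus solutions are uniformly bounded for $\rho$ in any compact subset of $(0,\infty)\setminus\Gamma(h)$, and $d_{h,\rho}$ is defined and locally constant there.

\begin{theorem}\label{thm:analytic}
Let $h=e^{\varphi}K$, where $\varphi$ is smooth and $K\geq0$ is real-analytic and not identically zero. Then:
\begin{enumerate}[$(1)$]
\item $\Gamma(h)\cap(0,R]$ is finite for every $R$, and each element of $\Gamma(h)$ is $\pi$ times an algebraic number;
\item $\Gamma(h)\cap(0,16\pi)\subset\{8\pi\}$;
\item along a subsequence of any sequence $u_n$ as above, $\bar u_n\to-\infty$ and $he^{u_n}dA$ converges to a finite sum of point masses.
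\end{enumerate}
\end{theorem}

No bound on the energy or on the Morse index is assumed. Below $8\pi$ two derivatives suffice.

\begin{theorem}\label{thm:small}
Let $h\geq0$, $\|h\|_{C^2}\leq\Lambda$, $\int h\,dA\geq\Lambda^{-1}$ and $\Lambda^{-1}\leq\rho\leq8\pi-\Lambda^{-1}$. Then every solution of \eqref{eq:KW} satisfies $\|u\|_\infty\leq C(\Sigma,\Lambda)$, and $d_{h,\rho}=-1$.
\end{theorem}

The next theorem shows that analyticity is needed in the first result, and that both the threshold and the sign condition are needed in the second.

\begin{theorem}\label{thm:example}
Let $p\in\Sigma$.
\begin{enumerate}[$(1)$]
\item There is $h\in C^\infty(\Sigma)$, with $h(p)=0$ and $h>0$ elsewhere, such that for every $\rho>8\pi$ equation \eqref{eq:KW} has solutions $u_n$ with $u_n(q_n)\to+\infty$ at points $q_n\to p$.
\item Let $I\subset\R$ be a compact interval. There is a sign-changing $h\in C^\infty(\Sigma)$, with $h(p)=0$ and $\nabla h\neq0$ at every other zero, for which the same conclusion holds for every $\rho\in I$.
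\end{enumerate}
\end{theorem}

On the round sphere with $\rho=8\pi$, equation \eqref{eq:KW} says that the metric with conformal factor $e^u$ has curvature $h/2$. Part (2) therefore applies to the Nirenberg problem.

\begin{cor}
There is a smooth function on $S^2$, with only one degenerate zero, that is the Gaussian curvature of a sequence of conformal metrics whose conformal factors blow up at that zero.
\end{cor}

\begin{rem}
We do not compute $\Gamma(h)$ beyond $16\pi$, and we do not treat sign-changing analytic functions. The value $8\pi$ cannot be included in Theorem \ref{thm:small}, as constant $h$ on the round sphere shows.
\end{rem}

\section{Preliminaries}\label{sec:pre}

The first lemma is the inequality of Brezis and Merle \cite{BM}. It follows from Jensen's inequality.

\begin{lem}\label{lem:BM}
Let $\mu\geq0$ have mass at most $M$, and let $0<\gamma M<4\pi$. If $\mu$ is a measure on $\Sigma$, then $\int e^{\gamma G*\mu}dA\leq C$. If $\mu$ is a measure on a plane disc $B$ of radius $r$, and $v(x)=\frac1{2\pi}\int\log\frac{2r}{|x-y|}\,d\mu(y)$, then $v\geq0$ on $B$ and $\int_Be^{\gamma v}\leq Cr^2$.
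\end{lem}

Let $K\geq0$ be real-analytic and not identically zero on $B_4\subset\R^2$. Let $m\geq1$ bound its order of vanishing on $\overline B_3$, and set
\[
\wK(x,r)=\sum_{|\alpha|\leq m}|\partial^\alpha K(x)|\,r^{|\alpha|}.
\]
We write $a\asymp b$ if $ca\leq b\leq Ca$.

\begin{lem}\label{lem:K}
For $x,y\in B_2$ and $0<r,r'\leq1$ with $|x-y|\leq Cr$ and $r'\asymp r$,
\[
\wK(x,r)\geq cr^m,\qquad \wK(y,r')\asymp\wK(x,r),\qquad \int_{B(x,r)}K\asymp r^2\wK(x,r).
\]
\end{lem}

\begin{proof}
The first bound follows from the choice of $m$. By it, $K(x+r\,\cdot)/\wK(x,r)$ differs by $O(r)$ in $C^m_{\rm loc}$ from a polynomial of degree at most $m$ and of norm $\asymp1$. For small $r$ the other claims follow from the equivalence of norms on such polynomials. For the remaining $r$ they follow by compactness.
\end{proof}

Suppose $-\Delta v=V=We^v$ with $W\in C^1$. For a circle $\mathcal C$ with outer normal $\mathbf n$, and a vector field $\xi$, put
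\[
P_{\mathcal C}(\xi)=\int_{\mathcal C}\Big(V\,\xi\cdot\mathbf n+\partial_{\mathbf n}v\;\xi\cdot\nabla v-\tfrac12|\nabla v|^2\,\xi\cdot\mathbf n\Big).
\]

\begin{lem}[Pohozaev identity]\label{lem:poh}
Let $\xi(x)=e+bx$ with $e\in\R^2$ and $b\in\R$. If $\Omega$ is bounded by an outer circle $\mathcal C$ and inner circles $\mathcal C_j$, then
\[
\int_\Omega e^v\Div(W\xi)=P_{\mathcal C}(\xi)-\sum_jP_{\mathcal C_j}(\xi).
\]
\end{lem}

\begin{proof}
The integrand is the divergence of $V\xi+(\xi\cdot\nabla v)\nabla v-\frac12|\nabla v|^2\xi$.
\end{proof}

The vector fields to which we apply this identity come from the next lemma. Given $L_n\to\infty$ and a bounded sequence $a_n$, write
\[
\omega(a)=\lim_{n\to\infty}L_n^{-1}\log\frac1{|a_n|}\in[0,\infty].
\]
This limit exists along a subsequence.

\begin{lem}\label{lem:res}
Let $\mathcal F$ be a finite family of real-analytic functions on a connected neighbourhood of a compact set $Y\subset\R^N$. There is a finite set $\mathcal B$ of maps $\mathcal F\to\mathbb Z$ with the following property. Let $y_n\in Y$ and $L_n\to\infty$, and write $\omega(f)=\omega(f(y_n))$. Along a subsequence there are at most $N$ triples $(\tau_i,\beta_i,X_{i,n})\in(0,\infty)\times\mathcal B\times\R^N$ such that, for $f,g\in\mathcal F$:
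\begin{enumerate}[$(a)$]
\item $|X_{i,n}|\leq e^{-cL_n}$ and $X_{i,n}\cdot\nabla f(y_n)=\big(\beta_i(f)+O(e^{-cL_n})\big)f(y_n)$;
\item if $\omega(f)<\infty$, then $\omega(f)=\sum_i\tau_i\beta_i(f)$;
\item if $\omega(f)=\omega(g)<\infty$, then $\beta_i(f)=\beta_i(g)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We may discard the functions that vanish identically. Let $F$ be the product of the remaining ones and of their nonzero differences. By Hironaka's theorem \cite[Section 4]{BiM} there is a proper surjective analytic map $\Phi$, from an $N$-dimensional manifold onto the neighbourhood, such that $F\circ\Phi$ is locally a monomial times a nowhere vanishing analytic function. The same then holds for each factor of $F$.

Cover $\Phi^{-1}(Y)$ by finitely many relatively compact charts of this kind. In each of them, $f\circ\Phi=\prod_iz_i^{\beta_i(f)}$ times a unit. Since $f-g$ also has this form, the exponent vectors of $f$ and $g$ are comparable in the componentwise order \cite[Lemma 4.7]{BiM}. Let $\mathcal B$ consist of all the maps $\beta_i$ from all the charts.

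Lift $y_n$ to points $z_n$ of one chart, and put $\tau_i=\omega(z_{n,i})$. Keep the indices with $0<\tau_i<\infty$, and let $X_{i,n}=d\Phi(z_i\partial_{z_i})$ at $z_n$. Then (a) is immediate. If $\omega(f)<\infty$, then $\beta_i(f)=0$ whenever $\tau_i=\infty$, which gives (b). Finally, (b) and comparability give (c).
\end{proof}

\begin{lem}\label{lem:sard}
Let $Q_i$ be finitely many polynomials on $\R^N$ with rational coefficients. Let $Z$ be the set of their common zeros $\sigma$ at which $(1,\dots,1)$ lies in the span of the $\nabla Q_i(\sigma)$. Then $\sigma_1+\dots+\sigma_N$ takes finitely many values on $Z$, and they are algebraic.
\end{lem}

\begin{proof}
The set $Z$ is semialgebraic over $\mathbb Q$, so it is a finite union of connected smooth submanifolds \cite{BCR}. On each of them the $dQ_i$ vanish, and hence so does $d\sum\sigma_j$. The set of values is therefore finite. It is semialgebraic over $\mathbb Q$, so its elements are algebraic.
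\end{proof}

\section{Blow-up analysis}\label{sec:blow}

In this section $h\geq0$. The measure $he^udA$ has total mass $\rho$, and ``mass'' refers to this measure. Since $u=\bar u+G*(he^udA)\geq\bar u-C$, we have
\begin{equation}\label{eq:mean}
\bar u\leq C.
\end{equation}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:small}]
We first show that $h^2e^u\leq C$. Otherwise take a sequence $(h_n,\rho_n,u_n)$ along which the maximum of $h_n^2e^{u_n}$, attained at $x_n$, tends to infinity. Put $\varepsilon_n=(h_ne^{u_n})(x_n)^{-1/2}$. Then $\varepsilon_n=o(\sqrt{h_n(x_n)})$. A nonnegative $C^2$ function satisfies $|\nabla h|^2\leq Ch$, so $\sqrt{h_n}$ is uniformly Lipschitz. Hence $h_n/h_n(x_n)\to1$ and $u_n\leq u_n(x_n)+o(1)$ on $B(x_n,R\varepsilon_n)$, for every $R$.

By elliptic estimates, $u_n(x_n+\varepsilon_n\cdot)-u_n(x_n)$ converges, in normal coordinates, to a solution of $-\Delta U=e^U$ on $\R^2$ with $\int e^U<8\pi$. Every solution of finite mass has mass $8\pi$ \cite{ChenLi1}, so this is impossible.

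It follows that $he^u\leq Ce^{u/2}$. By \eqref{eq:mean} and Lemma \ref{lem:BM}, $he^u$ is bounded in $L^\gamma$ for some $\gamma>1$. Thus $\|u-\bar u\|_\infty\leq C$, and this has not used the lower bound for $\rho$. The identity $\int he^udA=\rho$ now bounds $\bar u$.
\end{proof}

For Theorem \ref{thm:analytic} we group the bubbles by their mutual distances and use Pohozaev identities between the groups, as is customary (see for example \cite{LWZ}). Near a degenerate zero, dilations alone do not determine the masses. Lemma \ref{lem:res} supplies further identities, enough to make the total mass a constrained critical value.

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $\rho_n\to\rho\in(0,R]$ and $\|u_n\|_\infty\to\infty$. By the estimate just proved, $\rho\geq8\pi$. We mostly omit the index $n$, and we put $s=-\bar u\geq-C$.

Fix finitely many holomorphic charts onto $B_4$ whose unit discs cover $\Sigma$. In one of them write $he^udA=V\,dx$. Choose $\psi$ with $\Delta\psi\,dx=dA$, and put $v=u+s-\rho_n\psi$. Then
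\[
-\Delta v=V=Kwe^{v-s},
\]
where $\log w$ is bounded in $C^1(B_3)$. On $B_2$ we have
\begin{equation}\label{eq:rep}
v(x)=\frac1{2\pi}\int_{B_3}\log\frac1{|x-y|}\,V(y)\,dy+O_{C^1}(1).
\end{equation}

\smallskip\noindent\emph{Step 1: marked points.}
Choose a geodesic ball of least radius $r_*$ among those of mass at least $\pi$. Then choose one of least radius among those of mass at least $\pi$ that are disjoint from it, and continue. The process stops after at most $R/\pi+1$ steps. We call the centres \emph{marked points}, and $x_1$ is the first of them. A ball of radius $r$ and mass at least $\pi$ meets a chosen ball of radius at most $r$. So $r\geq r_*$, and its centre is within $2r$ of a marked point.

Let $d(x)$ be the larger of $r_*$ and the distance from $x$ to the marked points. In a chart, the disc $B=B(x,4r)$ with $r=c_0d(x)$ then has mass less than $\pi$, if $c_0$ is small. Write $v=v_1+v_2$, where
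\[
v_1=\frac1{2\pi}\int_B\log\frac{8r}{|\cdot-y|}\,V(y)\,dy .
\]
By \eqref{eq:rep}, $|\nabla v_2|\leq C/r$ on $B(x,3r)$. Put $E=\wK(x,r)e^{v_2(x)-s}$. Lemma \ref{lem:K} and $v_1\geq0$ give
\[
cr^2E\leq\int_{B(x,r)}V\leq\pi,\qquad V\leq CEe^{v_1}\quad\text{on }B(x,3r).
\]
By Lemma \ref{lem:BM}, the mean of $(r^2V)^3$ over $B(x,3r)$ is bounded. Hence $v_1+r|\nabla v_1|\leq C$ on $B(x,r)$. We conclude that
\begin{equation}\label{eq:harnack}
|\nabla v|\leq\frac Cd,\qquad M(x):=d(x)^2\wK(x,d(x))e^{v(x)-s}\asymp\int_{B(x,c_0d(x))}V\leq\pi .
\end{equation}
In particular $V\leq CM/d^2\leq C/r_*^2$.

If $r_*$ stayed away from zero, then $\nabla u$, and hence $u$, would be bounded. So $r_*\to0$. Set
\[
L=\max\{s,\log(1/r_*)\},\qquad \kappa=\lim s/L\in[0,1],\qquad t_*=\omega(r_*)\leq1 .
\]
In Steps 2--4 we work in a small coordinate disc $D$ about one limit of marked points, far from the other limits. We use only the marked points $x_a$ that converge to its centre, and we measure $d$ in the Euclidean metric. By \eqref{eq:harnack} and Fubini's theorem,
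\begin{equation}\label{eq:total}
\int_D\wK(x,d(x))e^{v-s}\,dx\leq C.
\end{equation}

\smallskip\noindent\emph{Step 2: the tree of scales.}
By Helly's theorem we may assume that, for $t>0$, the limits
\[
S_a(t)=\lim\int_{B(x_a,e^{-tL})}V
\]
exist. They are nonincreasing in $t$ and vanish for $t>t_*$. Define
\begin{align*}
k_a(t)&=\omega\big(\wK(x_a,e^{-tL})\big)=\min_{|\alpha|\leq m}\big(\omega(\partial^\alpha K(x_a))+|\alpha|t\big),\\
H_a(t)&=\frac1{2\pi}\int_0^tS_a-\kappa-2t-k_a(t).
\end{align*}
Note that $k_a(0)=0$. Suppose $|x-x_a|\leq Cd(x)$. Since $v_1$ is bounded, replacing $|x-y|$ in \eqref{eq:rep} by $\max\{d(x),|y-x_a|\}$ changes the integral by $O(1)$. Therefore, uniformly for such $x$,
\begin{equation}\label{eq:height}
\log M(x)=L\,\big(H_a(t)+o(1)\big)\qquad\text{where }d(x)=e^{-tL}.
\end{equation}
Each circle about $x_a$ contains a point whose distance from all marked points is comparable to its radius. So $H_a\leq0$ on $[0,t_*]$, by \eqref{eq:harnack}. Beyond $t_*$ the function $H_a$ decreases.

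Take one copy of $[0,2]$ for each $a$, and identify $(a,t)$ with $(b,t)$ when $t\leq\omega(x_a-x_b)$. This gives a tree with root $o$ at $t=0$, on which $k$ and $H$ are well defined. Send $x\in D$ to $(a,t)$, where $x_a$ is a nearest marked point and $d(x)=e^{-tL}$. The images of $V\,dx$ converge to a measure $\nu$ on the tree. For all but countably many $t$, the number $S_a(t)$ is the $\nu$-measure of the part beyond $(a,t)$. Since $\int_Dd^{-2}\leq CL$, formula \eqref{eq:height} shows that $\nu$ is supported in $\{H=0\}$.

Cut the tree at its branch points and at the corners of $k$. On each resulting open segment, $H''=-\nu/2\pi$. Thus $H$ is concave and nonpositive there, its zero set is an interval, and $\nu$ is carried by the endpoints of that interval. Cut at these endpoints too. We obtain a finite tree, whose number of vertices is bounded in terms of $R$ and $m$, with
\[
\nu=\sum_j\sigma_j\delta_j,\qquad H(j)=0\ \text{ whenever }\sigma_j>0.
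\]

For a vertex $j\neq o$ we use the following notation. Its parent is $j'$, its level is $t_j$, and $k_j=k(j)$. We put $r_j=e^{-t_jL}$ and $r_o=1$. The point $x_j$ is a marked point whose copy of $[0,2]$ contains $j$. Finally, $S_j$ is the sum of $\sigma$ over $j$ and its descendants.

\smallskip\noindent\emph{Step 3: vector fields that almost preserve $K$.}
Regard $y=(x_j,r_j)_{j\neq o}$ as independent variables in a power of $\overline B_2\times[0,1]$. Apply Lemma \ref{lem:res} to the family consisting of
\[
r_j,\qquad\text{the coordinates of all }x_j-x_l,\qquad c_{j,\alpha}=\partial^\alpha K(x_j)\,r_j^{|\alpha|}\quad(|\alpha|\leq m).
\]
This family depends only on the chart and on the number of vertices.

Fix one of the triples, and write it as $(\tau,\beta,X)$ with $X=(\dot x_j,\dot r_j)$. Let $b_j=\beta(r_j)$. Let $a_j$ be the value of $\beta$ on those $c_{j,\alpha}$ with $\omega(c_{j,\alpha})=k_j$, which is well defined by (c). Put
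\[
\xi_j(x)=\dot x_j+b_j(x-x_j),\qquad \xi_o=0,\qquad b_o=0 .
\]
Then
\begin{equation}\label{eq:match}
\xi_j-\xi_{j'}=(b_j-b_{j'})(x-x_j)+O(e^{-cL}r_{j'}).
\end{equation}
For $j'=o$ this follows from $|X|\leq e^{-cL}$. Otherwise the error is $\dot x_j-\dot x_{j'}-b_{j'}(x_j-x_{j'})$, and each coordinate $f$ of $x_j-x_{j'}$ has $\omega(f)\geq t_{j'}$. If the inequality is strict, (a) gives the bound. If it is an equality, then $\beta(f)=b_{j'}$ by (c), and (a) gives the bound again.

Fix a small $\eta>0$, much smaller than the constant $c$ in \eqref{eq:match} and than all edge lengths. Let $\mathcal C_j$ be the circle about $x_j$ of radius $R_j=e^{-\eta L}r_{j'}$. Let $\Omega_j$ be the region inside $\mathcal C_j$ and outside the circles of the children of $j$. We claim that
\begin{equation}\label{eq:invariant}
|\xi_j\cdot\nabla K-a_jK|=o(1)\,\wK(x,d(x))\quad\text{uniformly on }\Omega_j.
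\end{equation}

To see this, write $K(x_j+r_j\zeta)=\sum c_{j,\alpha}\zeta^\alpha/\alpha!$ plus the Taylor remainder, and differentiate along $X$ with $\zeta$ fixed. With $\lambda=\max\{|x-x_j|,r_j\}$, property (a) gives
\begin{equation}\label{eq:taylor}
|\xi_j\cdot\nabla K-a_jK|\leq Ce^{-cL}\wK(x_j,\lambda)+C\!\!\sum_{\omega(c_{j,\alpha})>k_j}\!\!|\partial^\alpha K(x_j)|\lambda^{|\alpha|}+C\lambda^{m+1}.
\end{equation}
The last term is at most $C\lambda\wK(x_j,\lambda)$. For $\alpha$ in the sum, consider $\omega(\partial^\alpha K(x_j))+|\alpha|t-k(t)$ on $[t_{j'},t_j]$. It is either infinite, or affine and nonnegative, and it is positive at $t_j$. Hence it is positive on $(t_{j'},t_j]$.

If $\lambda\geq e^{\eta L}r_j$, the right side of \eqref{eq:taylor} is therefore $o(1)\wK(x_j,\lambda)$. In this range $d(x)\geq c\lambda$, so \eqref{eq:invariant} follows. If $\lambda\leq e^{\eta L}r_j$, the right side is at most $e^{-c_1L}\wK(x_j,\lambda)$, with $c_1>0$ independent of small $\eta$. In this range $d(x)\geq ce^{-\eta L}r_j$. For a leaf this holds because $t_j=2$ and $d\geq e^{-L}$. Thus $\wK(x_j,\lambda)\leq Ce^{2m\eta L}\wK(x,d(x))$, and \eqref{eq:invariant} follows once $2m\eta<c_1$.

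\smallskip\noindent\emph{Step 4: equations for the masses.}
The mass of the annulus $e^{-\eta L/2}R_j\leq|x-x_j|\leq e^{\eta L/2}R_j$ tends to zero, and the mass enclosed by it tends to $S_j$. Where $|x-x_j|\asymp R_j$ we have $|\nabla v|\leq C/R_j$. Lemma \ref{lem:K} then gives $R_j^2V\to0$ uniformly there. By \eqref{eq:rep}, $R_j\nabla v+\frac{S_j}{2\pi}\mathbf n\to0$ uniformly on $\mathcal C_j$. Consequently
\begin{equation}\label{eq:circle}
P_{\mathcal C_j}(x-x_j)\to\frac{S_j^2}{4\pi},\qquad |P_{\mathcal C_j}(e)|\leq\frac{C|e|}{R_j}\quad(e\in\R^2).
\end{equation}

Apply Lemma \ref{lem:poh} to $\xi_j$ on $\Omega_j$. By \eqref{eq:total}, \eqref{eq:invariant} and $\sup_{\Omega_j}|\xi_j|\to0$, the left side tends to $(a_j+2b_j)\sigma_j$. The right sides add up to $\sum_jP_{\mathcal C_j}(\xi_j-\xi_{j'})$. Using \eqref{eq:match} and \eqref{eq:circle}, and restoring the index $i$ of the triple, we get
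\begin{equation}\label{eq:Q}
Q_i(\sigma):=\sum_{j\neq o}(b^i_j-b^i_{j'})\frac{S_j^2}{4\pi}-\sum_{j\neq o}(a^i_j+2b^i_j)\sigma_j=0 .
\end{equation}
We regard $Q_i$ as a polynomial in the variables $\sigma_j$ with $j\in J:=\{j\neq o:\sigma_j>0\}$. By (b),
\[
Q:=\sum_i\tau_iQ_i=\sum_{j\neq o}(t_j-t_{j'})\frac{S_j^2}{4\pi}-\sum_{j\neq o}(k_j+2t_j)\sigma_j .
\]
Differentiating and comparing with the definition of $H$, we find
\begin{equation}\label{eq:lagrange}
\frac{\partial Q}{\partial\sigma_j}=H(j)+\kappa=\kappa\qquad(j\in J).
\end{equation}
Multiply by $\sigma_j$, sum over $J$, and subtract $Q=0$. This gives
\begin{equation}\label{eq:energy}
\sum_{j\neq o}(t_j-t_{j'})\frac{S_j^2}{4\pi}=\kappa\sum_{j\in J}\sigma_j .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
We claim that $\kappa>0$. If $L=s$ along a subsequence, then $\kappa=1$. Otherwise $t_*=1$, and the first marked point has $S_1(t)\geq\pi$ for $t<1$. The left side of \eqref{eq:energy} is then positive at the limit of $x_1$, which proves the claim.

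Thus $s\to\infty$. Away from the limits of marked points, $v$ is bounded by \eqref{eq:rep} and \eqref{eq:harnack}, so $V\to0$ there. This proves (3). Also $H(o)=-\kappa<0$, so $\sigma_o=0$, and the mass of $D$ tends to $\sum_{j\in J}\sigma_j$.

By \eqref{eq:Q} and \eqref{eq:lagrange}, Lemma \ref{lem:sard} applies to $\sigma/\pi$. For given $h$ and $R$ there are finitely many charts, trees, sets $J$ and integers $a^i_j,b^i_j$. So the limiting mass of $D$ lies in a finite set of algebraic multiples of $\pi$. Since $\rho$ is a sum of at most $R/\pi+1$ such masses, (1) follows.

For (2), let $m_j\in\{0,\dots,m\}$ be the slope of $k$ on the edge from $j'$ to $j$. Summation by parts turns $Q=0$ into
\begin{equation}\label{eq:slopes}
\sum_{j\neq o}(t_j-t_{j'})\,S_j\Big(\frac{S_j}{4\pi}-2-m_j\Big)=0 .
\end{equation}
At the scales in the interior of this edge, the Taylor terms of $K$ of degree $m_j$ dominate the others. Since $K\geq0$, we have $m_j\neq1$. If $m_j=0$, then $|x-x_j||\nabla K|=o(1)K$ inside $\mathcal C_j$. Lemma \ref{lem:poh} on that disc, with $\xi=x-x_j$, then gives $S_j^2/4\pi=2S_j$. So these edges contribute nothing to \eqref{eq:slopes}.

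Now let $\rho<16\pi$. An edge with $m_j\geq2$ and $S_j>0$ would make the sum negative. Hence every $S_j$ is $0$ or $8\pi$, and $\rho=8\pi$.
\end{proof}

\section{Leray--Schauder degree}\label{sec:degree}

\begin{proof}[End of the proof of Theorem \ref{thm:small}]
We deform to $h\equiv1$ and small $\rho$, as is done for graphs in \cite[Theorem 5.1]{SW}. The estimate already proved allows this. For $h\equiv1$, the oscillation bound gives $e^u\leq C\rho$, with $C$ independent of small $\rho$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Then
\[
\lambda_1\|u-\bar u\|_2^2\leq\int(e^u-e^{\bar u})(u-\bar u)\,dA\leq C\rho\|u-\bar u\|_2^2 .
\]
So $u\equiv\log\rho$ is the only solution for small $\rho$. The derivative of $\mathrm{Id}-T_{1,\rho}$ there is $(1-\Delta)^{-1}(-\Delta-\rho)$. It is invertible and has exactly one negative eigenvalue, so the degree is $-1$.
\end{proof}

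The model for our bubbles is the equation $-\Delta U=(1+|\zeta|^2)^le^U$ on $\R^2$, which is familiar from \cite{Lin}. Identify $\R^2\cup\{\infty\}$ with the round sphere of area one, whose Green function is
\[
G_S(\zeta,\zeta')=\frac1{4\pi}\log\frac{(1+|\zeta|^2)(1+|\zeta'|^2)}{|\zeta-\zeta'|^2}+c_S .
\]

\begin{lem}\label{lem:model}
Let $l\in\N$ and $8\pi l<\sigma<8\pi(l+1)$. For $w\in C(S^2)$, let $\mu_w$ be the probability measure proportional to $(1+|\zeta|^2)^{l-\sigma/4\pi}e^wd\zeta$. The fixed points of $w\mapsto\sigma G_S*\mu_w$ form a bounded set of total degree $-1$.
\end{lem}

\begin{proof}
This is the mean field equation on $S^2$ with parameter $\sigma$ and one conical point, at $\infty$, of order $\alpha=\sigma/4\pi-l-2>-1$. For this equation the theorem of Chen and Lin \cite{CL2} says the following. If $\sigma/8\pi$ lies neither in $\N$ nor in $\alpha+\N$, the solutions are bounded. The degree is then the sum of the coefficients of those terms of $(1-x)(1-x^{1+\alpha})$ whose exponent is less than $\sigma/8\pi$. Our assumption gives $\sigma/8\pi\notin\N$ and $\max\{1,1+\alpha\}<\sigma/8\pi<2+\alpha$. So the degree is $1-1-1$.
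\end{proof}

\begin{prop}\label{prop:glue}
Let $f\in C^\infty(\Sigma)$ vanish on a closed coordinate disc $\overline D$ with centre $q$. Let $\sigma_*\in(8\pi,\infty)\setminus8\pi\N$, let $I$ be a compact interval, and put $\tilde f=fe^{\sigma_*G(\cdot,q)}$. Assume that there is a ball $\mathcal O\subset C(\Sigma)$ such that, for every $\rho\in I$,
\begin{equation}\label{eq:outer}
\deg(\mathrm{Id}-T_{\tilde f,\rho-\sigma_*},\mathcal O,0)\quad\text{is defined and nonzero.}
\end{equation}
Then for each $M$ there are a nonnegative $g\in C_c^\infty(D)$, as small in $C^\infty$ as we wish, and $\delta>0$, with the following property. If $\|h-f-g\|_\infty\leq\delta$ and $\rho\in I$, then \eqref{eq:KW} has a solution with $u(q)>M$.
\end{prop}

\begin{proof}
Let $z$ be the coordinate, with $z(q)=0$. Choose $l$ with $8\pi l<\sigma_*<8\pi(l+1)$, and put $\theta=\sigma_*/2\pi-2l-2>0$. Fix $\chi\in C_c^\infty(D)$ with $\chi\geq0$ and $\chi(0)=1$. Define $g_r$ by
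\[
g_r\,dA=r^\theta\chi(z)(r^2+|z|^2)^l\,dz ,
\]
where $dz$ is Lebesgue measure. The last factor is a polynomial, so $g_r\to0$ in $C^\infty$ as $r\to0$.

We rewrite \eqref{eq:KW}, with $h=f+g_r$, as a fixed point problem for
\[
(w,\sigma,v,b)\in C(S^2)\times\R\times C(\Sigma)\times C(\overline D),
\]
with $\sigma$ close to $\sigma_*$. For $r\geq0$ define a number $Z>0$ and a probability measure $\mu$ by
\[
Z\,d\mu=\chi(r\zeta)e^{b(r\zeta)}(1+|\zeta|^2)^{l-\sigma/4\pi}e^{w(\zeta)}d\zeta .
\]
Let $\mu_r$ be the image of $\mu$ under $\zeta\mapsto r\zeta$, so that $\mu_0=\delta_q$. On $\overline D\times\overline D$ write $G=\frac1{2\pi}\log\frac1{|z-z'|}+G_0$, with $G_0$ smooth. For $r>0$ and $z\in\overline D$,
\begin{equation}\label{eq:green}
G*\mu_r(z)=G_S*\mu(z/r)-\frac1{4\pi}\log(r^2+|z|^2)+G_0*\mu_r(z)+c(\mu),
\end{equation}
where $c(\mu)=-c_S-\frac1{4\pi}\int\log(1+|\zeta|^2)\,d\mu$. Define $\mathcal T_r(w,\sigma,v,b)=(w',\sigma',v',b')$ by
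\begin{align*}
w'&=\sigma G_S*\mu,\\
\sigma'&=\sigma_*+\frac{2\pi\log(\sigma/Z)}{\log(1/r)},\\
v'&=(1-\Delta)^{-1}\big(v+fe^{v+\sigma G*\mu_r}-\rho+\sigma\big),\\
b'&=v'+\sigma G_0*\mu_r+\sigma c(\mu),
\end{align*}
with $\sigma'=\sigma_*$ when $r=0$.

Consider a fixed point with $r>0$, and put $u=v+\sigma G*\mu_r$. By \eqref{eq:green},
\begin{equation}\label{eq:profile}
u=b+w(z/r)-\frac\sigma{4\pi}\log(r^2+|z|^2)\quad\text{on }D.
\end{equation}
Hence $g_re^udA=r^{(\sigma_*-\sigma)/2\pi}Z\mu_r$, which equals $\sigma\mu_r$ by the second equation. The third equation then gives $-\Delta u=(f+g_r)e^u-\rho$.

Restrict $\sigma$ to a small interval about $\sigma_*$, $v$ to $\overline{\mathcal O}$, and $w,b$ to closed balls. The densities of $\mu$ on $S^2$ are then dominated by a single function in $L^\gamma(S^2)$ for some $\gamma>1$, because $\theta>0$. The supports of $f$ and $\chi$ are disjoint. By dominated convergence and elliptic estimates, $\mathcal T_r$ is jointly continuous in all variables, including $r\in[0,\frac12]$ and $\rho\in I$, and it has relatively compact image.

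Let $r=0$. Then $w'$ depends only on $(w,\sigma)$, and $v'$ only on $(v,\sigma)$. Deform the argument $\sigma$ linearly to $\sigma_*$, and deform $b'$ linearly to $0$. Every fixed point along this homotopy has $\sigma=\sigma_*$. None lies on the boundary, provided the ball for $w$ is large and the ball for $b$ is then chosen large. The final map is a product. By Lemma \ref{lem:model}, the degree of $\mathrm{Id}-\mathcal T_0$ is the negative of the degree in \eqref{eq:outer}.

By compactness, for small $r>0$ and all $\rho\in I$, the map $\mathcal T_r$ has no fixed point on the boundary and has the same nonzero degree. By \eqref{eq:profile}, fixed points satisfy $u(q)\geq\frac\sigma{2\pi}\log\frac1r-C$. Fix $r$ so small that this exceeds $M$, and let $g=g_r$.

For this $r$, the function $G*\mu_r$ is uniformly bounded on all of $\Sigma$. Replacing $f$ by $h-g$ therefore changes $\mathcal T_r$ by at most $C\delta$. For small $\delta$ the degree is unchanged, and a fixed point gives the required solution.
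\end{proof}

\section{Existence of unbounded solutions}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $U_n$ be the disc of radius $2^{-n}$ in a chart centred at $p$. Let $\psi_n\geq0$ be smooth and vanish exactly on $\overline U_n$. For $n\geq1$ choose a closed disc $\overline D_n\subset U_{n-1}\setminus\overline U_n$, with centre $q_n$. We use the upper signs in (1) and the lower signs in (2), and construct
\[
h_0=\pm\psi_0,\qquad h_n=h_{n-1}+g_n\pm\varepsilon_n\psi_n\quad(\varepsilon_n>0).
\]
Here $g_n$ and a number $\delta_n$ come from Proposition \ref{prop:glue}, applied with $f=h_{n-1}$, $D=D_n$, $M=n$ and a pair $(\sigma_n,I_n)$ specified below. Each $h_n$ vanishes on $\overline U_n$, so the construction can continue as long as \eqref{eq:outer} holds.

At each step, $g_n$ and then $\varepsilon_n$ can be taken as small as we wish. We can therefore arrange that $h_n$ converges in $C^\infty$ to a function $h$ with
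\[
\|h-h_{n-1}-g_n\|_\infty\leq\delta_n\quad\text{for all }n.
\]
Then $h(p)=0$, and for each $\rho\in I_n$ equation \eqref{eq:KW} has a solution with $u(q_n)>n$. It remains to choose the pairs and to verify \eqref{eq:outer}.

\smallskip
(1) Consider the pairs $(\sigma,[\sigma+1/j,\sigma+2])$, where $j\in\N$, $\sigma\in\pi\mathbb Q\setminus8\pi\N$ and $\sigma>8\pi$. Let $(\sigma_n,I_n)$ run through each of them infinitely often. Then every $\rho>8\pi$ lies in infinitely many $I_n$. The function $h_{n-1}e^{\sigma_nG(\cdot,q_n)}$ is smooth, nonnegative and nonzero, and $0<\rho-\sigma_n\leq2$ on $I_n$. So \eqref{eq:outer} holds by Theorem \ref{thm:small}. Since $h\geq\varepsilon_n\psi_n$ for all $n$, we have $h>0$ off $p$.

\smallskip
(2) Take $I_n=I$ and $\sigma_n=\sigma$, where $\sigma>\max\{8\pi,\max I\}$ and $\sigma\notin8\pi\N$. Fix an integer $N>\sigma/2\pi$. The functions $h_0e^{\sigma G(\cdot,q)}$, $q\in\overline U_0$, are nonpositive and nonzero. They form a compact subset of $C(\Sigma)$, because $h_0$ vanishes to infinite order on $\overline U_0$.

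For such a prescribed function and a negative parameter, \eqref{eq:KW} has exactly one solution \cite{KW}. Its linearization is positive definite, so it has index $1$ and depends continuously on the data. Hence there are a ball $\mathcal O$ and $\delta_0>0$ such that \eqref{eq:outer} holds whenever $\tilde f$ is within $\delta_0$ of this compact set. Since $h_{n-1}-h_0$ vanishes near $q_n$, Taylor's formula gives
\[
|h_{n-1}-h_0|\,e^{\sigma G(\cdot,q_n)}\leq C\|h_{n-1}-h_0\|_{C^N}\dist(\cdot,q_n)^{N-\sigma/2\pi}.
\]
So \eqref{eq:outer} holds at every step if the sum of all changes is small in $C^N$.

By Sard's theorem we can choose $\varepsilon_n$ to be a regular value of $(h_{n-1}+g_n)/\psi_n$ on $\Sigma\setminus\overline U_n$. Then $|h_n|+|\nabla h_n|$ has a positive lower bound on $\Sigma\setminus U_{n-1}$. We keep the sum of all later changes below half of this bound in $C^1$. Thus $\nabla h\neq0$ at every zero other than $p$.

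Finally, $h$ is negative somewhere, because it is close to $h_0$. If $h\leq0$ everywhere, the maximum principle would allow at most one solution for each $\rho$. Hence $h$ changes sign.
\end{proof}

\end{document}
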